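\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\kbp}{\texttt{$k$-BAL\-ANCED PAR\-TI\-TION\-ING}\xspace}

\begin{document}

\title{Fast Balanced Partitioning on Grids and Trees:\\ The Tight Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An algorithm for \kbp can be relaxed in two ways: its sets may be too large by
a factor $1+\eps$, and it may cut $\alpha$ times the optimal number of edges.
Feldmann proved that time polynomial in $n/\eps$ does not suffice for
$\alpha=n^c/\eps^d$, where $c<1/2$ on \emph{solid grid graphs} and $c<1$ on
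\emph{trees}. We determine how much time is needed. Let
$r=\min\{1/\eps,\sqrt n/\alpha\}$ for grids and
$r=\min\{1/\eps,\sqrt{n/\alpha}\}$ for trees. For every $\delta>0$, the
Exponential Time Hypothesis rules out the running time
$2^{O(r^{1-\delta})}n^{O(1)}$, whereas $2^{O(r^{1+\delta})}n^{O(1)}$ can be
achieved once $\alpha$ exceeds a polylogarithmic threshold. In particular, for
equal-sized sets the best polynomial time ratio is
$\sqrt n/(\log n)^{1\pm o(1)}$ on grids and $n/(\log n)^{2\pm o(1)}$ on trees.
The upper bounds come from an algorithm whose running time is fixed-parameter
tractable in $1/\eps$. For every fixed $\eps>0$ it has a constant ratio on
planar graphs, and ratio $O(\sqrt{\log n\log k})$ on all graphs.
\end{abstract}

\section{Model and Setting}

An instance of \kbp is a graph on $n$ vertices and an integer $k$ with
$2\le k\le n$. A partition of the vertices into $k$ sets is \emph{perfectly
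balanced} if no set has more than $B=\lceil n/k\rceil$ vertices. Its \emph{cut
size} counts the edges whose ends lie in different sets, and $\OPT$ denotes the
least cut size of a perfectly balanced partition. The problem models the
distribution of a computation over $k$ processors, with set sizes as loads and
cut edges as communication. Two-dimensional finite element meshes lead to
\emph{solid grid graphs}. These are the finite connected subgraphs of the square
lattice in which every bounded face is a unit square.

Since the problem is very hard to approximate, one usually relaxes the balance
as well. An \emph{$(\eps,\alpha)$-solution}, for $\eps\ge0$ and $\alpha\ge1$, is
a partition into $k$ sets of size at most $(1+\eps)B$ with cut size at most
$\alpha\cdot\OPT$. Feldmann and Foschini~\cite{FF15} compute such solutions with
$\alpha=1$ on trees and $\alpha=O(\log n)$ on all graphs, in time
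$(k/\eps)^{O(\eps^{-1}\log(1/\eps))}n^{O(1)}$. Feldmann~\cite{Fel13} showed that,
unless P=NP, time polynomial in $n/\eps$ is not enough even for
$\alpha=n^c/\eps^d$. Here $d$ is any constant, and $c<1/2$ for solid grid graphs
and $c<1$ for trees. For $\eps=0$ he excluded the ratio $n^c$ on grids, and noted
that the ratios $O(\sqrt n)$ on grids and $n$ on trees are attainable. So the
exponents $c$ cannot be raised. These results do not say how far beyond
polynomial the running time must go, nor how much time a larger $\alpha$ can
save.

We show that the answer depends on the single quantity
\begin{equation}\label{eq:r}
r=\begin{cases}
\min\{1/\eps,\ \sqrt n/\alpha\}&\text{for solid grid graphs,}\\
\min\{1/\eps,\ \sqrt{n/\alpha}\}&\text{for trees,}
\end{cases}
\end{equation}
where $1/0=\infty$. Our main result (Theorem~\ref{thm:main}) is that a
\texttt{3-SAT} formula with $m$ clauses is decided by any
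$(\eps,\alpha)$-solution to a suitable instance as soon as $r\ge m^{1+o(1)}$.
The number of vertices of the instance can be chosen freely above
$m^{2+o(1)}$. This contains the hardness theorems of~\cite{Fel13} as special
cases. It gives much more under the Exponential Time Hypothesis (ETH), which we
use in the form that \texttt{3-SAT} has no $2^{o(m)}$ time
algorithm~\cite{IPZ01}. Namely, for any $\delta>0$, the polynomials in $1/\eps$
in Feldmann's theorems can be replaced by $2^{(1/\eps)^{1-\delta}}$, in the
running time and in the ratio simultaneously. The ratio can also be raised to
$\eps\sqrt n$ on grids and $\eps^2n$ on trees. More generally, time
$2^{O(r^{1-\delta})}n^{O(1)}$ is insufficient (Corollary~\ref{cor:eth}).

The bound is optimal up to the $\delta$ in the exponent, because time
$2^{O(r^{1+\delta})}n^{O(1)}$ suffices whenever $\alpha$ is at least a suitable
power of $\log n$ (Theorem~\ref{thm:upper}). For example, a perfectly balanced
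partition with ratio $n^c$, $c>0$, takes time $2^{n^{1/2-c\pm o(1)}}$ on grids
and $2^{n^{(1-c)/2\pm o(1)}}$ on trees. In polynomial time, ratios
$\sqrt n/(\log n)^{1-o(1)}$ and $n/(\log n)^{2-o(1)}$ are possible, and the
exponents of the logarithms cannot be increased. This improves both the hardness
results and the algorithms of~\cite{Fel13}.

For the upper bounds we need to remove $1/\eps$ from the exponent of $k$. Whether
fixed-parameter tractability can help was left open in~\cite{Fel13}. We show that
the edges to be cut can be found in fully polynomial time, so that the only
expensive step is to pack the resulting pieces (Theorem~\ref{thm:fpt}). This
takes time $2^{O(\eps^{-1}\log^2(1/\eps))}n^{O(1)}$ and gives
$\alpha=O(\eps^{-11})$ on planar graphs. On general graphs it gives
$\alpha=O(\sqrt{\log n\log k}+\eps^{-11}\sqrt{\log n})$.

\paragraph*{Related Work.}
For $\eps=1$, Krauthgamer, Naor and Schwartz~\cite{KNS09} obtain
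$\alpha=O(\sqrt{\log n\log k})$, and on planar graphs $\alpha$ is
constant~\cite{KPR93,ENRS99}. As far as we know, these ratios were not
previously available for small $\eps$. That case was first treated by Andreev and
R\"acke~\cite{AR06}, whose idea of selecting pieces from a hierarchy of
separators we reuse. Henzinger \emph{et al.}~\cite{HNRS23} accelerate the
algorithm of~\cite{FF15}, but their running time still has $1/\eps$ in the
exponent of $k$. Parameterised exact algorithms and hardness are studied
in~\cite{BFSS15,AFKX17}. An \emph{et al.}~\cite{AFKX17} solve the problem exactly
on trees in time $2^{O(\sqrt n)}$, which the case $\eps=0$, $\alpha=1$ of our
lower bound almost matches. For $k=2$ on general graphs, a recent
preprint~\cite{Bon26} shows that every constant ratio is NP-hard to achieve.
Tradeoffs between time and ratio for other problems appear in~\cite{BLP15}.

Like~\cite{Fel13}, we reduce from number packing and represent numbers by
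rectangles and stars. Chen, Jansen and Zhang~\cite{CJZ14} gave a reduction from
\texttt{3-SAT} to number packing in which the numbers have almost linear size.
They deduced that, under ETH, makespan scheduling cannot be approximated within
$1+\eps$ in time $2^{O((1/\eps)^{1-\delta})}n^{O(1)}$. Versions with a gap are due
to Chen, Tao and Verschae~\cite{CTV22} and Wang~\cite[Lemma~4.1]{Wan26}.
Lemma~\ref{lem:packing} below is a statement of this kind, and we claim no
novelty for its substance. We prove it in the exact form that we need. Inserting
such instances into the reduction of~\cite{Fel13} would give only a smaller power
of $r$ in the exponent, since that reduction has a single error allowance for all
$k$ sets together. Our Lemma~\ref{lem:reduction} charges each set separately.

\section{A General Reduction}

We go from formulas to numbers, and from numbers to graphs. In the first step it
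matters that an unsatisfiable formula spoils many of the bins. Logarithms are
binary throughout.

\begin{dfn}
A \emph{packing instance} consists of positive integers $k$, $s$ and
$a_1,\dots,a_\ell$ with $\sum_i a_i=ks$. A set $A$ of \emph{items}
$i\in\{1,\dots,\ell\}$ is \emph{exact} if $\sum_{i\in A}a_i=s$. The
\emph{defect} of the instance is $k$ minus the largest number of pairwise
disjoint exact sets.
\end{dfn}

We use the PCP theorem of quasi-linear size~\cite{BS08,Din07}, followed by the
linear-size reduction to bounded occurrences~\cite{PY91}. Together they give
constants $\gamma>0$ and $\Delta\ge5$ and a polynomial time algorithm with the
following property. It maps a 3-CNF formula $\Phi$ with $m$ clauses to a 3-CNF
formula $\Psi$ with between $m$ and $m(\log m)^{O(1)}$ clauses, in which every
variable occurs fewer than $\Delta$ times. If $\Phi$ is satisfiable then so is
$\Psi$. Otherwise every assignment falsifies at least $\gamma m$ clauses of
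$\Psi$. By repeating literals we let every clause have exactly three.

\begin{lem}\label{lem:packing}
A 3-CNF formula $\Phi$ with $m$ clauses can be mapped in polynomial time to a
packing instance with $m\le k\le\ell$ and $\ell,s\le m2^{O(\sqrt{\log m})}$. The
defect is $0$ if $\Phi$ is satisfiable, and at least $\gamma m/(2\Delta)$
otherwise.
\end{lem}

\begin{proof}
\emph{Step 1: an orientation problem.} We build a multigraph whose vertices we
call \emph{gates} and whose edges we call \emph{wires}. Each wire $e$ has a weight
$\omega_e$ and each gate $g$ a target $t_g$. An orientation of the wires
\emph{satisfies} $g$ if the wires entering $g$ have total weight $t_g$.

A variable $x$ with $j\ge1$ occurrences in $\Psi$ gets gates $x$ and $\bar x$,
both with target $j$, joined by a \emph{variable wire} of weight $j$. A clause
$C$ gets a gate $C$ with target $3$ and a gate $\bar C$ with target $2$, joined
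by two parallel wires of weight $1$. For each occurrence of a literal $z$ in $C$
we add wires $\{z,C\}$ and $\{\bar z,\bar C\}$ of weight $1$. Thus $x$ and
$\bar x$ each have $j$ wires to clause gates. All degrees, weights and targets
are at most $\Delta$. The total weight equals the total target, both being $11$
times the number of clauses.

Given a satisfying assignment, direct each variable wire into the true literal.
Direct the other wires out of true literals and into false ones. If $C$ has $t$
true literals, direct $3-t$ of its parallel wires into $C$ and $t-1$ into
$\bar C$. This satisfies all gates. Conversely, given an orientation, call a
literal true if its variable wire enters it. If the gate $C$ is satisfied, a wire
enters it from some literal $z$. If $z$ is satisfied too, then $z$ must be true.
So for every falsified clause, its gate or one of its literal gates is
unsatisfied. If $\Phi$ is unsatisfiable, every orientation therefore leaves at
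least $\gamma m/\Delta$ gates unsatisfied.

\emph{Step 2: making the wires short.} Let $\nu$ be the number of gates,
$d=\lceil\sqrt{\log\nu}\,\rceil$ and $L=\lceil\nu^{1/d}\rceil$. Place the gates at
distinct points of $[L]^d$, where $[L]=\{1,\dots,L\}$. We use a standard routing
fact (cf.~\cite{AB90}). Consider a list of ordered pairs of points of $[L]^d$ in
which every point is first at most $\Delta$ times and second at most $\Delta$
times. Then the pairs can be joined by lattice walks that together visit each
point at most $2dL\Delta$ times.

For $d=1$ this is clear, as there are at most $L\Delta$ pairs. For $d>1$,
deleting the last coordinate turns the pairs into a bipartite multigraph of
maximum degree at most $L\Delta$. By K\H{o}nig's theorem it splits in polynomial
time into $L$ classes of maximum degree at most $\Delta$. A pair in class $i$
moves along the last coordinate to the layer $[L]^{d-1}\times\{i\}$, is routed
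inside that layer by induction, and moves along the last coordinate to its
destination. The first and last legs add at most $2L\Delta$ visits to each point,
which proves the fact.

Route the wires in this way and subdivide each one along its walk. The new wires
inherit the weight, and each new gate has this weight as its target. A new gate
is satisfied precisely when its two wires point the same way along the walk.
Hence all gates can still be satisfied if $\Phi$ is satisfiable. Conversely,
orient each old wire like the first wire of its subdivision. An old gate that is
unsatisfied in this orientation was already unsatisfied, or else one of its
subdivided wires carries an unsatisfied new gate. So if $\Phi$ is unsatisfiable,
at least $\gamma m/(2\Delta)$ gates are always unsatisfied. The total weight
still equals the total target.

Let $k$ be the number of gates now. Each point holds $O(dL)$ gates, and each wire
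joins two points at distance $1$, which we say it \emph{touches}. Greedily colour
the wires with $1,\dots,\chi$, where $\chi=O(dL)$, so that wires touching a common
point get different colours.

\emph{Step 3: labels.} Following Behrend's use of squared norms~\cite{Beh46}, we
give a wire $e$ of colour $\kappa$ touching $u$ and $v$ the label
\[
\lambda_e=\bigl(u+v,\ \|u\|^2+\|v\|^2,\ \kappa,\kappa^2,\dots,\kappa^\Delta\bigr)
\in\mathbb Z^{d+1+\Delta}.
\]
Let $e_1,\dots,e_q$ be the wires of a gate located at $y$. We claim that any
wires $f_1,\dots,f_q$, not necessarily distinct, with
$\sum_i\lambda_{f_i}=\sum_i\lambda_{e_i}$ are a permutation of
$e_1,\dots,e_q$. The quantity $\|u-y\|^2+\|v-y\|^2$ is an affine function of the
label. It equals $1$ for wires touching $y$ and is larger for all others. Its sum
over the $e_i$ is $q$, hence so is its sum over the $f_i$, and so every $f_i$
touches $y$. By Newton's identities the first $q\le\Delta$ power sums determine
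the multiset of colours. Colours identify the wires touching $y$, and the claim
follows.

\emph{Step 4: numbers.} The vector
$\Lambda=\Delta\cdot(2L,\dots,2L,2dL^2,\chi,\dots,\chi^\Delta)$ dominates every
sum of at most $\Delta$ labels. Let $M=(\Lambda,\Delta,1,\Delta+1)$. Much as in
the classical reduction to \texttt{4-PARTITION}~\cite{GJ79}, we create two items
$e^0,e^1$ for each wire $e$ and one item for each gate $g$. Their vectors are
\[
e^b:\ (\lambda_e,\ b\,\omega_e,\ 0,\ 1),\qquad
g:\ \Bigl(\Lambda-\sum_{e\ni g}\lambda_e,\ \Delta-t_g,\ 1,\ \Delta+1-\deg g\Bigr).
\]
All of them lie between $0$ and $M$ in each coordinate, and they sum to $kM$.
Read vectors as integers in mixed radix, where coordinate $j$ has radix
$(\Delta+1)M_j+1$ and the last coordinate is the most significant. This defines
the numbers $a_i$, and $s$ is the value of $M$.

If $P$ is the place value of the last coordinate, then $a_i\ge P$ for all $i$ and
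$s<(\Delta+2)P$. So an exact set has at most $\Delta+1$ items and no carries occur
when adding them. Thus a set is exact if and only if its vectors sum to $M$. By
the last two coordinates such a set has one gate item $g$ and $\deg g$ wire
items. By Step~3 it has one item of each wire at $g$. The remaining coordinate
says that the wires $e$ represented by $e^1$ have total weight $t_g$. Conversely,
every set of this form is exact.

An orientation satisfying all gates therefore gives $k$ disjoint exact sets: put
$e^1$ with the head of $e$ and $e^0$ with its tail. In the other direction, take
any disjoint exact sets. Direct $e$ into a gate whose set contains $e^1$, and out
of a gate whose set contains $e^0$. These rules never conflict, and every gate
that lies in one of the sets is satisfied. This proves the bounds on the defect.

Finally $m\le k\le O(dL)\cdot L^d$ and $k\le\ell\le(\Delta+1)k$, while
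$s\le 2^{O(d)}L^d(dL)^{O(1)}$. As $L^d\le2^d\nu$ and
$L=2^{O(\sqrt{\log\nu})}$, the size bounds follow.
\end{proof}

Next we turn each number into a graph, called a \emph{gadget}. The property we
ask of it is that detaching vertices has a fixed price per vertex, up to a cap.

\begin{dfn}
A graph is \emph{$(p,h)$-rigid} if every set $X$ of at most half its vertices is
left by at least $h\cdot\min\{1,|X|/p\}$ edges. A \emph{$(p,h)$-reduction graph}
for a packing instance consists of disjoint $(p,h)$-rigid gadgets
$G_1,\dots,G_\ell$, where $G_i$ has $pa_i$ vertices, and of $\ell-1$ further edges
between the gadgets.
\end{dfn}

Such a graph has $n=pks$ vertices, so that $B=ps$.

\begin{lem}\label{lem:reduction}
Consider a $(p,h)$-reduction graph for a packing instance of defect $D$. If $D=0$
then $\OPT\le\ell-1$. In any case, every partition into $k$ sets of size at most
$(1+\frac1{2s})B$ has cut size at least $hD/6$.
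\end{lem}

\begin{proof}
If $D=0$, group whole gadgets according to $k$ disjoint exact sets. For the second
statement let $V_1,\dots,V_k$ be the partition. Let $A_j$ contain the items $i$
such that more than half of $G_i$ lies in $V_j$, and let
$s_j=\sum_{i\in A_j}a_i$. The sets $A_j$ are disjoint, so $s_j\ne s$ for at least
$D$ indices $j$. Define
\[
y_j=\sum_{i=1}^{\ell}\min\{|G_i\cap V_j|,\,|G_i\setminus V_j|\},\qquad
\theta_j=\min\{1,y_j/p\},\qquad z_j=|V_j|-ps .
\]
By rigidity at least $h\theta_j$ edges leave $V_j$. The cut size is thus at least
$\frac h2\sum_j\theta_j$, and it remains to show that $\sum_j\theta_j\ge D/3$.

We have $\bigl||V_j|-ps_j\bigr|\le y_j$ and $z_j\le p/2$. If $s_j\le s$, it
follows that $z_j\le y_j$. If $s_j\ge s+1$, it follows that
$y_j\ge p-z_j\ge z_j$. Hence $z_j\le p\theta_j$ in both cases. Since
$\sum_jz_j=0$, we obtain $\sum_j|z_j|\le2p\sum_j\theta_j$. On the other hand,
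$s_j\neq s$ implies $|z_j|+y_j\ge p$, and so $|z_j|/p+\theta_j\ge1$. Summing over
these indices gives $D\le3\sum_j\theta_j$.
\end{proof}

\section{Consequences for Grids and Trees}

The rectangles and stars of~\cite{Fel13} are rigid, with different relations
between $p$ and $h$. This is the source of the two cases in~\eqref{eq:r}.

\begin{lem}\label{lem:gadgets}
For all positive integers $h$, every packing instance has an $(h^2,h)$-reduction
graph that is a solid grid graph, and an $(h,h)$-reduction graph that is a tree.
Both can be built in time polynomial in their size.
\end{lem}

\begin{proof}
For grids let $G_i$ be the rectangular grid with $h$ rows and $ha_i$ columns. Put
the lower left vertex of $G_{i+1}$ immediately to the right of the upper right
vertex of $G_i$, and join these two. The result is a solid grid graph.

Suppose a set $X$ of at most half the vertices of $G_i$ is left by $b<h$ edges of
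$G_i$. Call a row or column \emph{mixed} if it meets both $X$ and its complement.
At most $b$ rows and columns in total are mixed, so some row and some column are
not. Every row meets every column, so all unmixed rows and columns lie on the
same side of the cut. The other side is confined to the crossings of mixed rows
with mixed columns, of which there are at most $b^2/4$. As $X$ is a smaller side,
$|X|\le b^2/4\le bh$. This is the required bound $b\ge h|X|/h^2$.

For trees let $G_i$ be a star on $ha_i$ vertices, and join the centres in a path.
A cut in a star has one edge for each vertex on the side without the centre. So a
set $X$ of at most half the vertices is left by at least $|X|$ edges.
\end{proof}

We can now prove the main theorem. The value $r$ in it is given by~\eqref{eq:r}
for the respective class.

\begin{thm}\label{thm:main}
There is a function $\rho(m)=m2^{O(\sqrt{\log m})}$ such that the following holds
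for solid grid graphs and for trees. Given a 3-CNF formula $\Phi$ with $m$ clauses
and an integer $N\ge\rho(m)^2$, one can compute in time polynomial in $N$ a
threshold $\tau$ and an instance of \kbp with $N/4\le n\le N$. Whenever
$r\ge\rho(m)$, any $(\eps,\alpha)$-solution to this instance has cut size less
than $\tau$ if and only if $\Phi$ is satisfiable.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:packing} and let $D=\gamma m/(2\Delta)$. We may assume
$\gamma\le1$, so $D\le\ell$. By the size bounds of the lemma there is an easily
computed integer $\rho=\rho(m)=m2^{O(\sqrt{\log m})}$ with
\[
\rho\ \ge\ \max\bigl\{2s,\ 6\ell\sqrt{ks}/D\bigr\}.
\]
In particular $N\ge ks$. Use Lemma~\ref{lem:gadgets} with
$h=\lfloor\sqrt{N/(ks)}\rfloor$ for grids and $h=\lfloor N/(ks)\rfloor$ for trees.
Then $n=h^2ks$ and $n=hks$ respectively, and $N/4\le n\le N$. Let $\tau=hD/6$.

Assume $r\ge\rho$. Then $\eps\le1/(2s)$. For grids and for trees respectively,
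\[
\alpha\le\frac{\sqrt n}{\rho}=\frac{h\sqrt{ks}}{\rho}\le\frac{hD}{6\ell},
\qquad\qquad
\alpha\le\frac n{\rho^2}=\frac{hks}{\rho^2}\le h\Bigl(\frac D{6\ell}\Bigr)^2
\le\frac{hD}{6\ell}.
\]
By Lemma~\ref{lem:reduction}, the solution cuts at most $\alpha(\ell-1)<\tau$
edges if $\Phi$ is satisfiable, and at least $\tau$ edges otherwise.
\end{proof}

Take $N$ to be a large constant power of $\rho$, and $\eps=1/\rho$ or $\eps=0$.
This recovers the theorems of~\cite{Fel13} under the assumption P$\ne$NP. The
first part of the next corollary is their strengthening under ETH. The second part
shows that the lower bound holds along every reasonable curve of parameters.

\begin{cor}\label{cor:eth}
Assume ETH and let $0<\delta<1$.
\begin{enumerate}
\item[(i)] No algorithm computes, for every given $\eps>0$, an
$(\eps,\alpha)$-solution in time $2^{O((1/\eps)^{1-\delta})}n^{O(1)}$, where
\begin{align*}
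\alpha&=\max\bigl\{\eps\sqrt n,\ n^c\,2^{(1/\eps)^{1-\delta}}\bigr\}
&&\text{on solid grid graphs, for a constant }0\le c<1/2,\\
\alpha&=\max\bigl\{\eps^2n,\ n^c\,2^{(1/\eps)^{1-\delta}}\bigr\}
&&\text{on trees, for a constant }0\le c<1.
\end{align*}
\item[(ii)] For either class, let $\eps\ge0$ and $\alpha\ge1$ be functions of $n$.
Suppose that, for large $n$, the function $r=r(n)$ is computable in polynomial
time, is non-decreasing, and satisfies $r(2n)=O(r(n))$ and
$r(n)\ge\log^{1+\delta}n$. Then no algorithm computes an $(\eps,\alpha)$-solution
in time $2^{O(r^{1-\delta})}n^{O(1)}$.
\item[(iii)] No polynomial time algorithm computes a perfectly balanced partition
with ratio $\sqrt n/\log^{1+\delta}n$ on solid grid graphs, or with ratio
$n/\log^{2+\delta}n$ on trees.
\end{enumerate}
\end{cor}

\begin{proof}
Write $\rho=\rho(m)$, and note that $\rho^{t}=o(m)$ for every constant $t<1$. For
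(i), let $\eps=1/\rho$ and $N=2^{\lceil C\rho^{1-\delta}\rceil}$. If the constant
$C$ is large enough, then $N\ge\rho^2$ and the first term attains the maximum.
Hence $r=\rho$. Building the instance of Theorem~\ref{thm:main} and running the
algorithm decides $\Phi$ in time $2^{O(\rho^{1-\delta})}=2^{o(m)}$.

For (ii), let $N$ be the least power of two with $r(N/4)\ge\rho$. Since
$r(n)\le\sqrt n$, we have $N\ge\rho^2$. The instance has $r(n)\ge\rho$. Moreover
$r(n)\le r(N)=O(\rho)$ and $\log N=O(\rho^{1/(1+\delta)})$, so $\Phi$ is again
decided in time $2^{o(m)}$. Part (iii) is the case $\eps=0$ of (ii), with
$\delta/2$ in place of $\delta$ for trees.
\end{proof}

\section{Matching Algorithms}

We first give an algorithm for arbitrary graphs, and specialise it afterwards. It
relies on three known results.
\begin{enumerate}
\item[(A)] A partition into sets of size at most $2B$ with cut size at most
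$\beta_1\OPT$ can be found in polynomial time. Here
$\beta_1=O(\sqrt{\log n\log k})$ in general~\cite{KNS09} and $\beta_1=O(1)$ on
planar graphs~\cite{KPR93,ENRS99} (see~\cite[Section~1]{Fel13}).
\item[(B)] Among the non-empty sets $X$ of at most half the vertices of a graph,
the number of edges leaving $X$ divided by $|X|$ can be minimised within a factor
$\beta_2$ in polynomial time. Here $\beta_2=O(\sqrt{\log n})$ in
general~\cite{ARV04} and $\beta_2=O(1)$ on planar graphs~\cite{PP93}.
\item[(C)] For $0<\eta\le1/2$, up to $n$ weights can be distributed among $k$ sets
so that the heaviest set is within a factor $1+\eta$ of optimal, in time
$2^{O(\eta^{-1}\log^2(1/\eta))}n^{O(1)}$~\cite{JR19}.
\end{enumerate}

Fix $0<\eps\le1/2$ and let $\eta=\eps/5$. We construct a forest whose nodes are
vertex sets. Start with the partition from (A). As long as two sets have size at
most $B$, merge them. If one such set remains, merge it with any other set. The
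resulting sets have sizes in $(B,3B]$ and are the roots.

A node $S$ with $|S|\le\max\{1,\eta B\}$ is a leaf. Any other node is split as
follows. Apply (B) to the subgraph induced by $S$, remove the set $X$ that it
returns, and repeat on the remainder until at least $\eta|S|/2$ vertices are gone.
The removed vertices and the remainder are the two children of $S$, and
$\cost(S)$ is the number of edges between them. Each child has at least
$\eta|S|/2>\eta^2B/2$ vertices. So every tree has at most $Q=6/\eta^2$ inner
nodes.

The \emph{weight} $w(S)$ of a leaf is its size rounded up to a multiple of
$\eta^3B/2$. The weight of an inner node is the sum of the weights of its
children. Thus $|S|\le w(S)\le(1+\eta)|S|\le4B$ for all nodes. The \emph{type} of
an inner node is the pair of weights of its children. There are at most
$64/\eta^6$ types.

A \emph{pruning} is a set $F$ of inner nodes that contains all ancestors of its
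members. Its \emph{pieces} are the nodes outside $F$ that are roots or children of
nodes in $F$. They partition the vertices, and at most $\beta_1\OPT+\cost(F)$
edges run between them, where $\cost(F)=\sum_{S\in F}\cost(S)$. We say that $F$
\emph{fits} if its pieces can be distributed among $k$ sets of weight at most
$(1+3\eta)B$ each.

\begin{lem}\label{lem:exists}
Some pruning $F^*$ fits and has $\cost(F^*)\le(2\beta_2Q/\eta)\,\OPT$.
\end{lem}

\begin{proof}
Fix an optimal partition. Call an inner node $S$ \emph{broken} if every optimal
set contains fewer than $(1-\eta)|S|$ of its vertices. Let $F^*$ consist of the
broken nodes all of whose ancestors are broken.

Let $S$ be broken, and let $b(S)$ count the edges inside $S$ that the optimum
cuts. Some union of optimal sets contains between $\eta|S|$ and $(1-\eta)|S|$
vertices of $S$. Indeed, either a single set does, or all contain fewer than
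$\eta|S|$ and we can add them one at a time. This cuts $S$ into two sides using at
most $b(S)$ edges. Whenever (B) is called during the splitting of $S$, more than
$\eta|S|/2$ vertices of each side remain. So each set $X$ is removed by cutting at
most $\beta_2\frac{2b(S)}{\eta|S|}|X|$ edges, and
$\cost(S)\le2\beta_2b(S)/\eta$. An edge lies inside at most $Q$ inner nodes, which
gives the bound on $\cost(F^*)$.

Every piece $S$ of $F^*$ has at least $(1-\eta)|S|$ vertices in a single optimal
set, or else is a leaf of size at most $\eta B$. Assign each piece of the first
kind to its optimal set. This gives weights of at most
$\frac{1+\eta}{1-\eta}B\le(1+3\eta)B$. Then add each remaining piece, of weight at
most $2\eta B$, to the currently lightest set. That set has weight at most
$(1+\eta)n/k\le(1+\eta)B$ beforehand, so $F^*$ fits.
\end{proof}

We do not know $F^*$. The next lemma shows that it is enough to outnumber it in
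each type, possibly in entirely different parts of the graph.

\begin{lem}\label{lem:exchange}
Let $F$ be a pruning with at least as many nodes of each type as $F^*$. Then $F$
fits.
\end{lem}

\begin{proof}
Describe a pruning by the vector that counts its pieces of each weight. Adding a
node of type $(a,b)$ changes this vector by
$\mathbf e_a+\mathbf e_b-\mathbf e_{a+b}$, where the $\mathbf e_x$ are unit
vectors. So the vector of $F$ is that of $F^*$ plus a non-negative integer
combination of such terms.

Take a fitting distribution of the piece weights of $F^*$. Apply the terms in
order of decreasing $a+b$, each time replacing a weight $a+b$ by weights $a$ and
$b$ in the same set. When the terms with $a+b=x$ are due, all terms that create a
weight $x$ have been applied, and no later term affects $x$. The final count of
$x$ is non-negative, so the required copies of $x$ are present. We end with the
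piece weights of $F$, and no set has changed its total weight.
\end{proof}

\begin{thm}\label{thm:fpt}
For any graph and $0<\eps\le1/2$, an $(\eps,\alpha)$-solution with
$\alpha=O(\beta_1+\beta_2\eps^{-11})$ can be computed in time
$2^{O(\eps^{-1}\log^2(1/\eps))}n^{O(1)}$, and also in time
$(1/\eps)^{O(k)}n^{O(1)}$. On planar graphs $\alpha=O(\eps^{-11})$.
\end{thm}

\begin{proof}
Let the \emph{price} of an inner node be the total cost of the node and its
ancestors. The total price $K^*$ of the nodes in $F^*$ is an integer with
$K^*\le Q\cost(F^*)$ and $K^*\le n^3$. We try every $K\in\{0,\dots,n^3\}$. For
each type, sort its nodes by increasing price and select the longest prefix of
total price at most $K$. Let $F_K$ consist of all selected nodes and their
ancestors, so that $\cost(F_K)\le64\eta^{-6}K$. Distribute the pieces of $F_K$
using (C). Among the resulting partitions that have sets of size at most
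$(1+\eps)B$, output one of least cut size.

For $K=K^*$, each prefix has at least as many nodes as $F^*$ has of that type. By
Lemma~\ref{lem:exchange} the pruning $F_{K^*}$ fits. Hence (C) returns sets of
size at most $(1+\eta)(1+3\eta)B\le(1+\eps)B$. By Lemma~\ref{lem:exists} the cut
size is at most
\[
\beta_1\OPT+64\eta^{-6}\cdot Q\cdot(2\beta_2Q/\eta)\OPT
=O(\beta_1+\beta_2\eps^{-11})\cdot\OPT .
\]
All steps other than (C) take fully polynomial time. For the second time bound,
replace (C) by a dynamic program over the vectors of the $k$ set weights. Each
entry is a multiple of $\eta^3B/2$ and need not exceed $2B$, so there are
$(1/\eps)^{O(k)}$ such vectors.
\end{proof}

To reach the second term in~\eqref{eq:r}, we restore perfect balance by cutting
more edges. Let $f(x)=\sqrt x$ for solid grid graphs and $f(x)=x$ for trees.

\begin{lem}\label{lem:repair}
On solid grid graphs and trees, an $(\eps,\alpha)$-solution can be turned in
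polynomial time into a perfectly balanced partition with ratio
$\alpha+O(f(\eps n/k))$.
\end{lem}

\begin{proof}
We first show that any prescribed number $x\ge1$ of the vertices of a subgraph $H$
can be detached from $H$ by cutting $O(f(x))$ edges. In a forest, remove a vertex
of degree at most one $x$ times. For grids we use the algorithm of Diks \emph{et
al.}~\cite{DDSV93}. It detaches any prescribed number of vertices from a planar
graph of degree at most $4$ on $n'$ vertices by cutting at most $c_0\sqrt{n'}$
edges, for a constant $c_0$. Start with $S=V(H)$. While $|S|\ge2x$, halve $S$ with
this algorithm and keep the half with fewer edges to $V(H)\setminus S$. Each half
has at least $|S|/3$ vertices. So if $t\sqrt{|S|}$ edges of $H$ leave $S$, one
round replaces $t$ by at most $\sqrt3\,(t/2+c_0)$. As $\sqrt3/2<1$, the value $t$
stays bounded. In the end $x\le|S|<2x$, and one more call detaches exactly $x$
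vertices from $S$. In total $O(\sqrt x)$ edges leave them.

Now detach from each set with more than $B$ vertices its excess, a chunk of at
most $\eps B$ vertices. Move the chunks one by one into sets with fewer than $B$
vertices. If a chunk is too large for the current set, detach from it just enough
vertices to fill that set, and continue with the rest. There is enough room
because $kB\ge n$. We detach at most $2k$ times, and so cut $O(kf(\eps B))$ further
edges. Finally $B\le2n/k$, so a perfectly balanced partition has at least
$\max\{2,k/2\}$ non-empty sets. The graph is connected, and hence $\OPT\ge k/4$.
\end{proof}

\begin{thm}\label{thm:upper}
The following hold for solid grid graphs and for trees.
\begin{enumerate}
\item[(i)] A perfectly balanced partition can be computed in polynomial time with
ratio $O(\sqrt n\,(\log\log n)^2/\log n)$ on grids and
$O(n(\log\log n)^4/\log^2n)$ on trees.
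\item[(ii)] For every $\delta>0$ there is a constant $C$ such that, for all
$\eps\ge0$ and $\alpha\ge\log^Cn$, an $(\eps,\alpha)$-solution can be computed in
time $2^{O(r^{1+\delta})}n^{O(1)}$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $n$ is large. For an integer $R\ge2$, let $\eps_R=1/R$ if
$k\ge R$, and $\eps_R=1/R^2$ if $k<R$. Then $\eps_Rn/k\le n/R^2$.
Theorem~\ref{thm:fpt} gives an $(\eps_R,O(R^{22}))$-solution in time
$2^{O(R\log^2R)}n^{O(1)}$, using its first time bound if $k\ge R$ and its second
otherwise. Lemma~\ref{lem:repair} makes this solution perfectly balanced and adds
$O(f(n/R^2))$ to the ratio. Choosing $R=\lceil\log n/(\log\log n)^2\rceil$
proves~(i).

For (ii), let $R=\lceil C_1(r+1)\rceil$ for a large constant $C_1$. It suffices to
compute an $(\eps_R,\alpha/2)$-solution. Indeed, if $r=1/\eps$ then
$\eps_R\le\eps$. Otherwise $f(n/R^2)\le\alpha/C_1$, and Lemma~\ref{lem:repair}
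yields a perfectly balanced partition with ratio at most $\alpha$.

If $R\le\log^{2/\delta}n$, the ratio $O(R^{22})$ above is at most $\alpha/2$ for
large $C$, and we are done. Otherwise $\log n<R^{\delta/2}$, and we can afford
time $n^{O(R\log R)}=2^{O(R^{1+\delta})}$. For $k\ge R$, the algorithm
of~\cite{FF15} computes a $(1/R,O(\log n))$-solution within this time.

For $k<R$ we use a tree cut sparsifier~\cite{RS14}. This is an edge-weighted tree
$T$, computable in polynomial time, whose leaves are the vertices of the graph.
For every vertex set $X$, the lightest cut of $T$ separating $X$ from the other
leaves weighs between $1$ and $q=(\log n)^{O(1)}$ times the number of graph edges
leaving $X$. Colour the nodes of $T$ with $k$ colours, using each colour on at
most $B$ leaves, so that the bichromatic edges have minimum weight. A dynamic
program does this in time $n^{O(k)}$, by storing for each subtree the colour of
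its root and its number of leaves of each colour. The minimum is at most
$2q\,\OPT$, as one sees by removing the $k$ lightest tree cuts for the sets of an
optimal partition. Summing the lower bound on tree cuts over the colours shows
that the induced partition of the graph has cut size at most this minimum. It is
therefore a $(0,2q)$-solution, and $2q\le\alpha/2$ for large $C$.
\end{proof}

\section{Conclusions}

Under ETH, the time needed for balanced partitioning of solid grid graphs and
trees is $2^{r^{1\pm o(1)}}$, apart from polynomial factors, for every ratio that
grows faster than all powers of $\log n$. Since $r$ is a minimum, the two
relaxations do not reinforce each other. Either the imbalance is large enough to
make the packing easy, or the ratio is large enough to pay for repairing such an
imbalance.

Two gaps remain. The first is the lower order term in the exponent. The reduction
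loses a factor $2^{O(\sqrt{\log r})}$, which comes from encoding a formula by
small numbers, while Theorem~\ref{thm:fpt} loses the factor $\log^2(1/\eps)$ of
the scheduling algorithm. Any faster scheduling algorithm, such as that
of~\cite{BDJR21}, carries over to that theorem directly.

The second gap concerns very small ratios, where our lower bound holds but
Theorem~\ref{thm:upper}(ii) does not apply. We have not tried to optimise the
exponent $11$ in Theorem~\ref{thm:fpt}. It would be interesting to know whether
planar graphs admit a ratio that depends on neither $n$ nor $\eps$, in time
$2^{(1/\eps)^{1+o(1)}}n^{O(1)}$.

\begin{thebibliography}{99}\small

\bibitem{AFKX17} Z.~An, Q.~Feng, I.~Kanj, and G.~Xia. The complexity of tree
partitioning. arXiv:1704.05896, 2017.

\bibitem{AR06} K.~Andreev and H.~R\"acke. Balanced graph partitioning.
\emph{Theory of Computing Systems}, 39(6):929--939, 2006.

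\bibitem{AB90} F.~Annexstein and M.~Baumslag. A unified approach to off-line
permutation routing on parallel networks. In \emph{Proc.\ SPAA}, 1990.

\bibitem{ARV04} S.~Arora, S.~Rao, and U.~Vazirani. Expander flows, geometric
embeddings and graph partitioning. In \emph{Proc.\ STOC}, pages 222--231, 2004.

\bibitem{Beh46} F.~A. Behrend. On sets of integers which contain no three terms in
arithmetical progression. \emph{Proc.\ Nat.\ Acad.\ Sci.\ USA}, 32:331--332, 1946.

\bibitem{BS08} E.~Ben-Sasson and M.~Sudan. Short PCPs with polylog query
complexity. \emph{SIAM Journal on Computing}, 38(2):551--607, 2008.

\bibitem{BDJR21} S.~Berndt, M.~A. Deppert, K.~Jansen, and L.~Rohwedder. Load
balancing: The long road from theory to practice. arXiv:2107.13638, 2021.

\bibitem{BFSS15} R.~van Bevern, A.~E. Feldmann, M.~Sorge, and O.~Such\'y. On the
parameterized complexity of computing balanced partitions in graphs.
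arXiv:1312.7014, 2013.

\bibitem{Bon26} \'E.~Bonnet. Constant-factor hardness of treewidth and related
parameters. arXiv:2612.04558, 2026.

\bibitem{BLP15} \'E.~Bonnet, M.~Lampis, and V.~Th. Paschos. Time-approximation
trade-offs for inapproximable problems. arXiv:1502.05828, 2015.

\bibitem{CJZ14} L.~Chen, K.~Jansen, and G.~Zhang. On the optimality of
approximation schemes for the classical scheduling problem. In \emph{Proc.\ SODA},
2014. arXiv:1310.0398.

\bibitem{CTV22} L.~Chen, L.~Tao, and J.~Verschae. Tight running times for minimum
$\ell_q$-norm load balancing: beyond exponential dependencies on $1/\epsilon$. In
\emph{Proc.\ SODA}, 2022.

\bibitem{DDSV93} K.~Diks, H.~N. Djidjev, O.~S\'ykora, and I.~Vrt'o. Edge
separators of planar and outerplanar graphs with applications. \emph{Journal of
Algorithms}, 14(2):258--279, 1993.

\bibitem{Din07} I.~Dinur. The PCP theorem by gap amplification. \emph{Journal of
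the ACM}, 54(3), 2007.

\bibitem{ENRS99} G.~Even, J.~Naor, S.~Rao, and B.~Schieber. Fast approximate graph
partitioning algorithms. \emph{SIAM Journal on Computing}, 28(6):2187--2214, 1999.

\bibitem{Fel13} A.~E. Feldmann. Fast balanced partitioning is hard even on grids
and trees. \emph{Theoretical Computer Science}, 485:61--68, 2013. arXiv:1111.6745.

\bibitem{FF15} A.~E. Feldmann and L.~Foschini. Balanced partitions of trees and
applications. \emph{Algorithmica}, 71(2):354--376, 2015.

\bibitem{GJ79} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}.
W.~H. Freeman, 1979.

\bibitem{HNRS23} M.~Henzinger, S.~Neumann, H.~R\"acke, and S.~Schmid. Dynamic
maintenance of monotone dynamic programs and applications. arXiv:2301.01744, 2023.

\bibitem{IPZ01} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have
strongly exponential complexity? \emph{Journal of Computer and System Sciences},
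63(4):512--530, 2001.

\bibitem{JR19} K.~Jansen and L.~Rohwedder. On integer programming and convolution.
In \emph{Proc.\ ITCS}, 2019.

\bibitem{KPR93} P.~Klein, S.~Plotkin, and S.~Rao. Excluded minors, network
decomposition, and multicommodity flow. In \emph{Proc.\ STOC}, pages 682--690,
1993.

\bibitem{KNS09} R.~Krauthgamer, J.~Naor, and R.~Schwartz. Partitioning graphs into
balanced components. In \emph{Proc.\ SODA}, pages 942--949, 2009.

\bibitem{PY91} C.~H. Papadimitriou and M.~Yannakakis. Optimization, approximation,
and complexity classes. \emph{Journal of Computer and System Sciences},
43(3):425--440, 1991.

\bibitem{PP93} J.~K. Park and C.~A. Phillips. Finding minimum-quotient cuts in
planar graphs. In \emph{Proc.\ STOC}, pages 766--775, 1993.

\bibitem{RS14} H.~R\"acke and C.~Shah. Improved guarantees for tree cut
sparsifiers. In \emph{Proc.\ ESA}, 2014.

\bibitem{Wan26} H.~Wang. The approximation complexity of minimum-entropy and
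concave-cost couplings. arXiv:2612.12535, 2026.

\end{thebibliography}

\end{document}
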